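\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:counter}}
\newtheorem*{thmB}{Theorem \ref{thm:char}}
\newtheorem*{corC}{Corollary \ref{cor:all}}
\newtheorem*{corD}{Corollary \ref{cor:effective}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\title[Extension graphs and quasi-isometric embeddability]{Extension graphs and quasi-isometric embeddability of partially commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader, Bensaid and Petyt asked whether an embedding between the extension graphs of two partially commutative groups forces the existence of a quasi-isometric embedding between the groups. We show that it does not, even when both defining graphs are bipartite of girth six.

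We also find the condition that is missing. If $\Lambda$ has girth at least five and $\Gamma$ is arbitrary, then $\GG(\Gamma)$ has a stable quasi-isometric embedding into $\GG(\Lambda)$ if and only if there is an embedding $\Gamma^e\to\Lambda^e$ of bounded defect. When $\Gamma$ is triangle-free and each of its vertices lies on a cycle, this characterises the existence of an arbitrary quasi-isometric embedding. The proof adapts to infinite graphs the method of marked letters that Casals-Ruiz devised for finite subgraphs of extension graphs.
\end{abstract}
\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ defines a \emph{partially commutative group} (pc group, or right-angled Artin group)
$$
\GG(\Gamma)=\langle V(\Gamma)\mid [s,t]=1 \hbox{ whenever $s$ and $t$ are adjacent}\rangle .
$$
Much of what is known about maps between these groups is expressed through the \emph{extension graph} $\Gamma^e$ of Kim and Koberda \cite{KK}. Its vertices are the conjugates of the generators, and two distinct vertices are adjacent when they commute. If $\Gamma$ is an induced subgraph of $\Lambda^e$, then $\GG(\Gamma)$ is a subgroup of $\GG(\Lambda)$, and the converse holds for triangle-free $\Lambda$ \cite{KK}. Casals-Ruiz \cite{CR} proved that this condition is decidable.

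For quasi-isometric embeddings, subgraphs that are not induced become relevant. In this paper a \emph{graph embedding} is an injective map on vertices that sends edges to edges; it may send non-adjacent vertices to adjacent ones. A quasi-isometric embedding between pc groups is \emph{stable} if it takes the cosets of the cyclic subgroups generated by the generators to within uniformly bounded Hausdorff distance of such cosets. Bader, Bensaid and Petyt \cite{BBP1} show that a stable map induces a graph embedding of extension graphs, and that in many cases every quasi-isometric embedding is stable. They ask about the opposite direction.

\begin{question}[see \cite{BBP2}]\label{q:main}
Suppose that there is a graph embedding $\Gamma^e\to\Lambda^e$. Is there a quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$?
\end{question}

The known constructions point to a positive answer. Induced embeddings give undistorted subgroups \cite{KK}. If $\Gamma$ is $n$-colourable, then $\GG(\Gamma)$ embeds quasi-isometrically in a product of $n$ free groups, by a theorem of Rull \cite{Rull}, although in general not stably \cite{BBP3}. In \cite{BBP2} the pairs of cycles for which a quasi-isometric embedding exists are completely classified, and infinitely many of these pairs admit no injective homomorphism. Nevertheless, the answer is negative.

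\begin{thmA}
There are connected bipartite graphs $\Gamma$ and $\Pi$ of girth $6$, with $38$ and $16$ vertices respectively, such that there is a graph embedding $\Gamma^e\to\Pi^e$ but no quasi-isometric embedding $\GG(\Gamma)\to\GG(\Pi)$.
\end{thmA}

The obstruction is easy to state. We write $g\cdot s$ for $gsg^{-1}$.

\begin{defn}\label{def:defect}
A graph embedding $f:\Gamma^e\to\Lambda^e$ has \emph{bounded defect} if there is $M$ such that, for all $\gamma\in\GG(\Gamma)$ and all distinct non-adjacent $s,t\in V(\Gamma)$, there are at most $M$ integers $i$ for which $f(\gamma s^i\cdot t)$ is adjacent to $f(\gamma\cdot s)$.
\end{defn}

Thus induced embeddings have bounded defect, with $M=0$. Our second result says that, for targets without short cycles, there is no other obstruction to stable embeddings.

\begin{thmB}
Let $\Lambda$ be a graph with no cycles of length $3$ or $4$, and let $\Gamma$ be any graph. There is a stable quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$ if and only if there is a graph embedding $\Gamma^e\to\Lambda^e$ of bounded defect.
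\end{thmB}

Together with the rigidity results of \cite{BBP1}, this gives a criterion that is not restricted to cycles and does not mention stability.

\begin{corC}
Let $\Gamma$ be a triangle-free graph in which every vertex lies on a cycle, and let $\Lambda$ have no cycles of length $3$ or $4$. Then $\GG(\Gamma)$ embeds quasi-isometrically in $\GG(\Lambda)$ if and only if there is a graph embedding $\Gamma^e\to\Lambda^e$ of bounded defect.
\end{corC}

The difficulty in Theorem \ref{thm:char} is that a graph embedding carries no metric information: the conjugators occurring in the images of nearby vertices can be arbitrarily long. For a finite subgraph of $\Lambda^e$, Casals-Ruiz \cite[Theorem 3.1]{CR} shortens the conjugators by marking, for each non-edge, a short chain of letters that witnesses it, and erasing all other letters. Her bound grows with the subgraph. We mark letters over the whole of an infinite graph, and show that boundedly many marks are seen from any one place. A second idea from \cite{CR}, the inflation of a generator to a free abelian group, is used twice. It prevents the marked letters from cancelling, and it provides the room for the graph embedding in Theorem \ref{thm:counter}. As in \cite{CR}, the resulting bounds are effective.

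\begin{corD}
Let $\Lambda$ have no cycles of length $3$ or $4$. If there is a stable quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$, then there is one that is bi-Lipschitz, with constants computable from $|V(\Gamma)|$ and $|V(\Lambda)|$. Moreover, there is an algorithm that, given $\Gamma$ and such a graph $\Lambda$, halts exactly when no stable quasi-isometric embedding exists.
\end{corD}

\section{Basics on partially commutative groups}\label{sec:basics}

Defining graphs are finite and simplicial. We write $\lk(a)$ for the set of neighbours of a vertex $a$, and $\st(a)=\lk(a)\cup\{a\}$. For $S\subset V(\Lambda)$, the subgroup generated by $S$ is denoted by $\GG(S)$. The centraliser of $a$ is $\GG(\st(a))$.

A \emph{syllable} is a non-trivial power of a generator. Any product of syllables can be reduced by swapping neighbouring commuting syllables, merging neighbouring powers of the same generator and deleting trivial powers. Two reduced words for the same element differ by swaps \cite{Green}. A syllable of a reduced word is \emph{first} (\emph{last}) if it can be swapped to the beginning (end).

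The vertex $X=h\cdot a$ of $\Lambda^e$ has \emph{type} $a$. Its \emph{parallel set} is
$$
P(X)=h\,\GG(\st(a))=\{h'\mid h'\cdot a=X\}.
$$
The \emph{chamber} $h\Lambda=\{h\cdot a\mid a\in V(\Lambda)\}$ is an induced copy of $\Lambda$. Two vertices of $\Lambda^e$ are \emph{transverse} if they are distinct and non-adjacent, that is, if they do not commute. We \emph{label} the edge $(h,ha)$ of the Cayley graph, and the \emph{standard line} $h\langle a\rangle$, by $h\cdot a$. Opposite edges of a square have the same label. Hence the signed number $\pi_X(h)$ of edges labelled $X$ on a path from $1$ to $h$ does not depend on the path.

\begin{lemma}\label{lem:proj}
Let $X,Y,Z\in V(\Lambda^e)$.
\begin{enumerate}
\item The syllables of a reduced word for $h^{-1}h'$, read as a path from $h$, have distinct labels, and $d(h,h')=\sum_X|\pi_X(h')-\pi_X(h)|$.
\item If $X$ and $Y$ are adjacent, then they lie in a common chamber, and left multiplication by $Y$ preserves $P(X)$ and $\pi_X$.
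\item If $X$ and $Y$ are transverse, then $\pi_X$ takes a constant value $\pi_X(Y)$ on $P(Y)$. If $Z$ is also transverse to $X$ and is adjacent to $Y$, then $\pi_X(Z)=\pi_X(Y)$.
\item If $X$ and $Y$ are transverse and $\pi_Y(h)\ne\pi_Y(X)$, then $\pi_X(h)=\pi_X(Y)$. In particular, if $X$ and $Z$ are transverse to $Y$ and $\pi_Y(Z)\neq\pi_Y(X)$, then $Z$ is transverse to $X$ and $\pi_X(Z)=\pi_X(Y)$.
\item A finite set $S\subset V(\Lambda^e)$ lies in a chamber if, for every $X$, the function $\pi_X$ is constant on the members of $S$ transverse to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard facts about the Cayley graph, which is a median graph in which parallel sets are convex. The hyperplanes labelled $X$ separate the consecutive level sets of $\pi_X$, have their carriers in $P(X)$, and cross $P(Y)$ exactly when $X$ and $Y$ commute. Together with the normal form, this gives (1)--(3). If the first assertion of (4) failed, there would be two hyperplanes, labelled $X$ and $Y$, each separating $h$ from the other, which is impossible. The second assertion follows from the first and (3). In (5), no hyperplane separates the parallel sets of two members of $S$. So these sets meet pairwise, and Helly's theorem gives a common point.
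\end{proof}

Part (4) is the analogue for pc groups of Behrstock's inequality \cite{Be}.

We say that $Z$ is \emph{behind} $X$ if they are transverse and $\pi_X(Z)\ne0$. Let $w_Z$ be the shortest element of $P(Z)$. It has one syllable, with exponent $\pi_X(Z)$, for each vertex $X$ that $Z$ is behind, and no others.

\begin{lemma}\label{lem:factor}
Let $Z,Z'$ be adjacent vertices of types $a,a'$. Then $w_Z=cu$ and $w_{Z'}=cv$, where $c$ consists of the syllables whose labels occur in both words. The labels of $u$ are adjacent to $Z'$ and those of $v$ are adjacent to $Z$. Each letter of $ua$ is adjacent in $\Lambda$ to each letter of $va'$.
\end{lemma}

\begin{proof}
Both $w_Z$ and $w_{Z'}$ are prefixes of any element of $P(Z)\cap P(Z')$. Hence, if $c$ is their greatest common prefix, each letter of $u$ is adjacent to each letter of $v$. Let $X$ label a syllable of $w_Z$; note that $X\ne Z'$. If $X$ is transverse to $Z'$, then $\pi_X(Z')=\pi_X(Z)$, so the whole syllable lies in $c$. Otherwise $X$ is adjacent to $Z'$, the whole syllable lies in $u$, and its letter is adjacent to $a'$. The same applies to $w_{Z'}$.
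\end{proof}

We use the following results from the literature.

\begin{thm}[see \cite{KK}]\label{thm:KK}
If $\Delta$ is a finite induced subgraph of $\Lambda^e$, then for large $N$ the map $X\mapsto X^N$ extends to an injective homomorphism $\GG(\Delta)\to\GG(\Lambda)$.
\end{thm}

If $\Lambda$ has no cycles of length $3$ or $4$, then neither has $\Lambda^e$. Indeed, the types of a triangle form a triangle. An induced square in $\Lambda^e$ gives a subgroup $F_2\times F_2$, and hence an induced square in $\Lambda$ \cite{Kam}.

\begin{thm}[see \cite{BBP1}]\label{thm:BBP}
Let $C$ be a cycle of length at least $4$, and let $\Lambda$ have no cycles of length $3$ or $4$. Then every quasi-isometric embedding $\GG(C)\to\GG(\Lambda)$ is stable.
\end{thm}

\begin{thm}[see \cite{BKS}]\label{thm:BKS}
Let $\Lambda$ be triangle-free. If the image of a quasi-isometric embedding $\BZ^2\to\GG(\Lambda)$ is at finite Hausdorff distance from a flat, then this distance is bounded in terms of the quasi-isometry constants.
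\end{thm}

In the language of \cite{BKS}, the flat is the support set of the quasiflat, and a quasiflat is uniformly close to its support set.

\section{Embeddings of bounded defect}\label{sec:defect}

This section is devoted to the following theorem.

\begin{thm}\label{thm:char}
Let $\Lambda$ be a graph with no cycles of length $3$ or $4$, and let $\Gamma$ be any graph. There is a stable quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$ if and only if there is a graph embedding $\Gamma^e\to\Lambda^e$ of bounded defect.
\end{thm}

Necessity is short, and we prove it first. For sufficiency, we use marked letters to replace the graph embedding by a system of words of bounded length, which we call a pattern. We then build a bi-Lipschitz map from the pattern. Throughout, $n=|V(\Gamma)|$ and $m=|V(\Lambda)|$.

\subsection{From quasi-isometric embeddings to graph embeddings}

The graph embedding in the next proposition is the one constructed in \cite{BBP1}; the bound on the defect is what we add. No hypothesis on the graphs is needed.

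\begin{prop}\label{prop:necessary}
A stable quasi-isometric embedding $\varphi:\GG(\Gamma)\to\GG(\Lambda)$ induces a graph embedding $f:\Gamma^e\to\Lambda^e$ of bounded defect.
\end{prop}

\begin{proof}
Suppose that the image of each standard line is within Hausdorff distance $R$ of a standard line. Two standard lines are at finite Hausdorff distance if and only if they have the same label, so $\varphi$ induces an injective map $f$ on labels.

Let $s,t$ be adjacent, and put $X=f(\gamma\cdot s)$ and $Y=f(\gamma\cdot t)$. Every point $\varphi(\gamma t^j)$ is within $R$ of $P(X)$, and $\pi_Y$ is unbounded on these points. By Lemma \ref{lem:proj}(3), $X$ and $Y$ are not transverse. So $f$ is a graph embedding.

Now let $s,t$ be distinct and non-adjacent, and put $X=f(\gamma\cdot s)$ and $Y_i=f(\gamma s^i\cdot t)$. The vertices $Y_i$ are distinct. Let $\{X^kh\mid k\in\BZ\}$ be a standard line within $R$ of $\varphi(\gamma\langle s\rangle)$. Each $P(Y_i)$ passes within $2R$ of some $X^kh$. If $Y_i$ is adjacent to $X$, then $X$ preserves $P(Y_i)$, so $P(Y_i)$ meets the ball of radius $2R$ about $h$. The number of parallel sets meeting this ball is at most $m$ times its cardinality.
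\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Gamma$ be a triangle-free graph in which every vertex lies on a cycle, and let $\Lambda$ have no cycles of length $3$ or $4$. Then every quasi-isometric embedding $\varphi:\GG(\Gamma)\to\GG(\Lambda)$ is stable.
\end{lemma}

\begin{proof}
Consider a standard line $\gamma\langle s\rangle$. A shortest cycle $C$ through $s$ is induced; let $t,t'$ be the neighbours of $s$ on it. By Theorem \ref{thm:BBP}, the restriction of $\varphi$ to $\gamma\GG(C)$ is stable. It remains to bound the constant independently of $\gamma$.

Let $X,Y,Y'$ be the images of $\gamma\cdot s$, $\gamma\cdot t$, $\gamma\cdot t'$ under the graph embedding induced by this restriction. The set $\varphi(\gamma\langle s,t\rangle)$ lies in bounded neighbourhoods of $P(X)$ and of $P(Y)$, and so in a bounded neighbourhood of the flat $P(X)\cap P(Y)$. A quasi-isometric embedding of the plane in itself is coarsely onto. Hence Theorem \ref{thm:BKS} bounds the Hausdorff distance between these two sets independently of $\gamma$. The same holds for $t'$ and $Y'$.

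Now $P(X)$ is the product of a line and a tree, and the two flats correspond to two lines of the tree with at most one common vertex. So $\varphi(\gamma\langle s\rangle)$ lies in a uniform neighbourhood of a single standard line labelled $X$. Being a uniform quasi-geodesic, it is at uniformly bounded Hausdorff distance from that line.
\end{proof}

\subsection{Marking letters}

For the rest of the section, $\Lambda$ has no cycles of length $3$ or $4$. Let $W$ be the right-angled Coxeter group defined by $\Gamma$. Its Cayley graph is a median graph, and we identify its walls with the reflections $g\cdot s$. A generator $s$ is a \emph{descent} of $g\in W$ if $|gs|<|g|$.

\begin{defn}\label{def:pattern}
A \emph{$D$-pattern} assigns to each $g\in W$ and $s\in V(\Gamma)$ a vertex $a(g,s)$ of $\Lambda$ and an element $w(g,s)\in\GG(\Lambda)$ of length at most $D$, subject to the following conditions.
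\begin{itemize}
\item[(P1)] If $t\in\st(s)$, then $a(gt,s)=a(g,s)$.
\item[(P2)] Let $s,t$ be adjacent and let $Q=\{g,gs,gt,gst\}$. There are sets $S\ni a(g,s)$ and $T\ni a(g,t)$, with each vertex of $S$ adjacent to each vertex of $T$, and factorisations
$$
w(h,s)=c_hu_h,\qquad w(h,t)=c_hv_h\qquad(h\in Q),
$$
such that $|c_h|\le D$, $u_{ht}=u_h\in\GG(S)$ and $v_{hs}=v_h\in\GG(T)$.
\item[(P3)] For each $g$, the vertices $w(g,s)\cdot a(g,s)$, $s\in V(\Gamma)$, are distinct. If $s$ is a descent of $g$ and $t\notin\st(s)$, then the vertices corresponding to $s$ and $t$ are transverse.
\end{itemize}
\end{defn}

Put
$$
K=n\big((n+1)n^2m+n^2\big),\qquad C=K(n^2+1)+1,\qquad D=10^CK.
$$

\begin{prop}\label{prop:pattern}
If there is a graph embedding $f:\Gamma^e\to\Lambda^e$ of bounded defect, then there is a $D$-pattern.
\end{prop}

We need a lemma, which is essentially \cite[Lemma 3.3]{CR}. For $\mathcal X\subset V(\Lambda^e)$ and $h\in\GG(\Lambda)$, let $R_{\mathcal X}(h)\in\GG(\Lambda)$ be obtained by reading a path from $1$ to $h$ and keeping only the letters whose labels lie in $\mathcal X$. This is independent of the path, since opposite edges of a square have the same label.

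\begin{lemma}\label{lem:chain}
Let $Z,Z'$ be transverse vertices of types $a,a'$. There is a set $\mathcal X$ of at most $m$ vertices such that $R_{\mathcal X}(w_Z)\cdot a$ and $R_{\mathcal X}(w_{Z'})\cdot a'$ are transverse.
\end{lemma}

\begin{proof}
Choose $h\in P(Z)$ and $h'\in P(Z')$ at minimal distance, and put $r=h^{-1}h'$. If $r=1$, then $a$ and $a'$ do not commute and we take $\mathcal X=\emptyset$.

Otherwise, no first syllable of $r$ commutes with $a$, and no last syllable commutes with $a'$. A syllable that is not last is followed, later in the word, by one that does not commute with it. Starting from a first syllable, we obtain syllables $b_1^{e_1},\dots,b_k^{e_k}$ of $r$, in this order, such that consecutive terms of $a,b_1,\dots,b_k,a'$ do not commute. If $b_i=b_j$ with $i<j$, we discard the terms $i+1,\dots,j$. So we may assume $k\le m$.

Let $\mathcal X$ be the set of labels of these syllables. The hyperplanes crossed by $r$ separate $P(Z)$ from $P(Z')$, so $R_{\mathcal X}$ is constant on each of these sets. Therefore
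$$
R_{\mathcal X}(w_Z)^{-1}R_{\mathcal X}(w_{Z'})=b_1^{e_1}\cdots b_k^{e_k}.
$$
The conjugate of $a'$ by this word is reduced as written and contains $b_1$, so it does not commute with $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
Since $\Gamma$ is a subgraph of $\Lambda^e$, it has no cycles of length $3$ or $4$. Let $B$ be a ball about $1$ in $W$. We construct data that satisfy (P1) and (P2) everywhere, and (P3) for $g\in B$. This is enough: each $a(g,s)$ and $w(g,s)$ has finitely many possible values, so a diagonal argument over larger and larger balls produces a pattern.

The outline is as follows. We restrict $f$ to a suitably chosen copy of $W$, identify those letters of the conjugators that must be treated alike, and mark a few of them. We then bound the number of marks at each point, and give the marked letters new exponents.

\smallskip
\emph{Step 1: a copy of $W$.} Choose a positive integer $i(x)$ for each wall $x$ of $W$. For a reduced word $g=s_1\cdots s_k$ crossing the walls $x_1,\dots,x_k$, put
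$$
\iota(g)=s_1^{i(x_1)}\cdots s_k^{i(x_k)}\in\GG(\Gamma).
$$
This is well defined, and $\iota(gs)=\iota(g)s^{\pm i(g\cdot s)}$. So $\iota(g)^{-1}\iota(g')$ has a reduced word with the same sequence of generators as a reduced word for $g^{-1}g'$. It follows that
$$
F(g,s)=f(\iota(g)\cdot s)
$$
depends only on the wall $g\cdot s$, and that distinct walls have distinct images.

Choose the numbers $i(x)$ independently and uniformly in $\{1,\dots,L\}$ for the finitely many walls $g\cdot s$ with $g\in B$, and arbitrarily for the others. If $s$ is a descent of $g\in B$, then $\iota(g)=\iota(gs)s^{i(g\cdot s)}$, and $\iota(gs)$ does not depend on $i(g\cdot s)$. Hence, for $t\notin\st(s)$, the probability that $F(g,t)$ is adjacent to $F(g,s)$ is at most $M/L$, where $M$ is as in Definition \ref{def:defect}. Taking $L$ large, we obtain a choice for which
\begin{equation}\label{eq:generic}
\hbox{$F(g,s)$ and $F(g,t)$ are transverse if $g\in B$, $s$ is a descent of $g$ and $t\notin\st(s)$.}
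\end{equation}

\smallskip
\emph{Step 2: occurrences.} An \emph{occurrence} is a triple $(g,s,X)$ such that $F(g,s)$ is behind $X$; it represents a syllable of $w_{F(g,s)}$. For adjacent $s,t$, we identify
\begin{itemize}
\item[(a)] $(g,s,X)$ with $(g,t,X)$, whenever both are occurrences;
\item[(b)] $(g,s,X)$ with $(gt,s,X)$, whenever $X$ is adjacent to $F(g,t)$.
\end{itemize}
We call the classes of the resulting equivalence relation simply \emph{classes}. All occurrences in a class have the same label $X$ and, by Lemma \ref{lem:proj}(3), the same exponent $\pi_X(F(g,s))$. The \emph{support} of a class is the set of $g\in W$ that appear in it.

Supports are convex. Indeed, consider the elements that can be reached from a point of the support by crossing only walls whose image under $F$ is adjacent to $X$. They form a convex subgraph of the Cayley graph of $W$. This subgraph contains no square, because $\Lambda^e$ has no triangle, and so it is a tree. The support is a connected subset of this tree.

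For each $g\in B$ and each pair $s,t$ with $F(g,s)$ and $F(g,t)$ transverse, choose a set $\mathcal X$ by Lemma \ref{lem:chain}. We \emph{mark} the classes of all the occurrences $(g,s,X)$ and $(g,t,X)$ with $X\in\mathcal X$. At most $n^2m$ labels are used at each $g$.

\smallskip
\emph{Step 3: each $g\in W$ lies in the supports of at most $K$ marked classes.} Let such a class have label $X$, and suppose that it was marked at $g_0$. If $d(g,g_0)\le1$, there are at most $(n+1)n^2m$ possibilities for $X$. Otherwise, $X$ is adjacent to the images of the first two walls crossed by a geodesic from $g$ to $g_0$. These images are distinct, so they have at most one common neighbour. This leaves at most $n^2$ further possibilities for $X$. Finally, for given $g$ and $X$ there are at most $n$ occurrences $(g,s,X)$.

\smallskip
\emph{Step 4: the marked classes can be coloured by $1,\dots,C$ so that distinct classes with intersecting supports have different colours.} Order the finitely many marked classes by the distance from $1$ to the support. Let $\kappa'$ precede $\kappa$, let $g$ lie in both supports, and let $p'$ and $p$ be the points of their supports nearest to $1$. By convexity, $p$ and $p'$ lie on geodesics from $1$ to $g$, and the support of $\kappa'$ contains a point $p''$ on such a geodesic with $|p''|=|p|$.

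Write $p=c\alpha$ and $p''=c\beta$, where $c$ is the greatest common prefix. Then $|\alpha|=|\beta|$, and each letter of $\alpha$ is adjacent to each letter of $\beta$. If $|\alpha|\geq 2$, then each of the two words contains two different generators, and $\Gamma$ has a $4$-cycle. Hence $d(p,p'')\le2$.

A ball of radius $2$ in $W$ has at most $n^2+1$ elements. By Step 3, the support of $\kappa$ meets the supports of at most $K(n^2+1)$ earlier classes, and a greedy colouring succeeds.

\smallskip
\emph{Step 5: the pattern.} Put $\nu(\kappa)=10^j$ if $\kappa$ is a marked class of colour $j$, and $\nu(\kappa)=0$ if $\kappa$ is unmarked. Let $a(g,s)$ be the type of $F(g,s)$. Let $w(g,s)$ be obtained from $w_{F(g,s)}$ by replacing the exponent of each syllable $(g,s,X)$ by the value of $\nu$ on its class. By Step 3, this word has length at most $D$.

Condition (P1) is clear. For (P2), apply Lemma \ref{lem:factor} to $F(g,s)$ and $F(g,t)$, which are constant on $Q$, and change the exponents in $c$, $u$ and $v$. By (a), the two words at $h\in Q$ have the same factor $c_h$. By (b), $u_{ht}=u_h$ and $v_{hs}=v_h$.

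We turn to (P3), for $g\in B$. If $F(g,s)$ and $F(g,t)$ are adjacent, then their types differ, and so the new vertices are distinct. In view of (\ref{eq:generic}), it remains to show that if $F(g,s)$ and $F(g,t)$ are transverse, then
\begin{equation}\label{eq:comm}
[\,w(g,s)\cdot a(g,s),\ w(g,t)\cdot a(g,t)\,]\ne1 .
\end{equation}
This commutator is a product of four syllables with exponent $\pm1$ and of syllables with exponents $\pm\nu(\kappa)$, where each marked class $\kappa$ appears at most eight times. The classes that appear have different colours. Therefore a sum of some of these exponents vanishes only if it vanishes formally, with the $\nu(\kappa)$ regarded as independent variables. In other words, the word reduces exactly as it would in an inflation of $\GG(\Lambda)$.

Consequently, if the commutator were trivial, the same sequence of reductions would show it to be trivial for every assignment of integers to the marked classes. Let $\mathcal X$ be the set chosen for $(g,s,t)$. Give the classes marked for this triple their original exponents, and all other classes the exponent $0$. The two conjugators become $R_{\mathcal X}(w_{F(g,s)})$ and $R_{\mathcal X}(w_{F(g,t)})$, and we contradict Lemma \ref{lem:chain}. This proves (\ref{eq:comm}).
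\end{proof}

\subsection{From patterns to quasi-isometric embeddings}

\begin{prop}\label{prop:build}
If there is a $D$-pattern, then there is a stable quasi-isometric embedding $\Phi:\GG(\Gamma)\to\GG(\Lambda)$ such that
$$
7D\,d(\gamma,\gamma')\le d(\Phi(\gamma),\Phi(\gamma'))\le11D\,d(\gamma,\gamma').
$$
\end{prop}

We replace each syllable by a high power of a generator, surrounded by words of the pattern. The main point is that the induced map of extension graphs is injective. This is a ping-pong argument with projections, in the spirit of \cite{CLM}.

Put $N=9D$. For $\gamma\in\GG(\Gamma)$, let $\bar\gamma\in W$ be obtained from a reduced word by replacing each syllable by its generator. Then $s$ is a descent of $\bar\gamma$ if and only if $\gamma$ has a last syllable in $s$, and this happens if and only if $\pi_{\gamma\cdot s}(\gamma)\ne0$. Set $\Phi(1)=1$. If $s$ is not a descent of $g=\bar\gamma$ and $i\ne0$, set
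$$
\Phi(\gamma s^i)=\Phi(\gamma)\,w(g,s)\,a(g,s)^{Ni}\,w(gs,s)^{-1}.
$$
To see that $\Phi$ is well defined, let $s,t$ be adjacent generators that are not descents of $g$, and put $a=a(g,s)$ and $b=a(g,t)$. By (P1) and (P2), both orders of the syllables give
$$
\Phi(\gamma s^it^j)=\Phi(\gamma)\,c_g\,(u_ga^{Ni}u_{gs}^{-1})\,(v_gb^{Nj}v_{gt}^{-1})\,c_{gst}^{-1},
$$
because the two bracketed factors commute.

Put $p(\gamma,s)=\Phi(\gamma)w(\bar\gamma,s)$, a point within $D$ of $\Phi(\gamma)$. With $a=a(\bar\gamma,s)$, we have
\begin{equation}\label{eq:p}
p(\gamma s^j,s)=p(\gamma,s)\,a^{Nj},\qquad p(\gamma t^j,s)\in p(\gamma,s)\,\GG(\lk(a))\quad\hbox{for } t\in\lk(s).
\end{equation}
The first formula is immediate. For the second, we may assume that $t$ is not a descent of $g=\bar\gamma$ and that $j\neq 0$. Then (P2) gives $p(\gamma t^j,s)=p(\gamma,s)\,v_gb^{Nj}v_{gt}^{-1}$.

By (\ref{eq:p}), the formula $\phi(\gamma\cdot s)=p(\gamma,s)\cdot a(\bar\gamma,s)$ defines a map $\phi:\Gamma^e\to\Lambda^e$. It preserves adjacency by (P2), and it is injective on each chamber by (P3). It also follows from (\ref{eq:p}) that, for a vertex $x$ of type $s$, the number $\pi_{\phi(x)}(p(\gamma,s))-N\pi_x(\gamma)$ is the same for all $\gamma\in P(x)$. Let $\tau_x$ be the function $\pi_{\phi(x)}$ minus this number. If $x,y$ lie in the chamber $\gamma\Gamma$, then
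\begin{equation}\label{eq:local}
|\tau_x(\Phi(\gamma))-N\pi_x(\gamma)|\le D,\qquad |\tau_x(\phi(y))-N\pi_x(\gamma)|\le2D,
\end{equation}
where the second inequality applies when $\phi(y)$ is transverse to $\phi(x)$.

\begin{lemma}\label{lem:behind}
If $y$ is behind $x$ in $\Gamma^e$, then $\phi(y)$ is transverse to $\phi(x)$ and $|\tau_x(\phi(y))-N\pi_x(y)|\le2D$.
\end{lemma}

\begin{proof}
We use induction on $d(P(x),P(y))$. If $\gamma$ lies in both sets, then $\pi_x(\gamma)=\pi_x(y)\ne0$. So the type of $x$ is a descent of $\bar\gamma$, and we apply (P3) and (\ref{eq:local}).

Otherwise, let $u$ label the first edge of a shortest path from $P(x)$ to $P(y)$. Then $u$ shares a chamber with $x$, it is transverse to $x$ and $y$, and $\pi_u(x)\ne\pi_u(y)$. By Lemma \ref{lem:proj}(4), $\pi_x(u)=\pi_x(y)\neq 0=\pi_x(1)$, and therefore $\pi_u(x)=\pi_u(1)=0$. Thus $u$ is behind $x$ and $y$ is behind $u$.

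By induction, $\phi(x)$ and $\phi(y)$ are transverse to $\phi(u)$, and $|\tau_u(\phi(y))|\ge N-2D$. On the other hand, $|\tau_u(\phi(x))|\le2D$ by (\ref{eq:local}). Lemma \ref{lem:proj}(4) now shows that $\phi(y)$ is transverse to $\phi(x)$ and that $\tau_x(\phi(y))=\tau_x(\phi(u))$. The estimate for the pair $x,u$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $\phi$ is injective.
\end{lemma}

\begin{proof}
Suppose that $x\ne y$ and $\phi(x)=\phi(y)=Z$. Write the shortest elements of $P(x)$ and $P(y)$ as reduced products of syllables $\delta\alpha$ and $\delta\beta$, where $\alpha$ and $\beta$ have no first syllable in common. Since $\phi$ is injective on $\delta\Gamma$, we may assume that $\alpha$ has a first syllable $s^i$. Put $u=\delta\cdot s$ and $U=\phi(u)$. Then $\pi_u(\delta)=0$ and $\pi_u(x)=i$. By Lemma \ref{lem:behind}, $Z$ is transverse to $U$ and
$$
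|\tau_u(Z)-Ni|\le2D.
$$
If $\beta=1$, this contradicts (\ref{eq:local}) for $u,y\in\delta\Gamma$. So $\beta$ has a first syllable $t^j$. If $t=s$, then $j\ne i$ and also $|\tau_u(Z)-Nj|\le2D$, which is impossible. Hence $V=\phi(\delta\cdot t)$ is different from $U$.

Say that a vertex $X$ \emph{hides $Z$ from} a point $q\in\GG(\Lambda)$ if $X$ is transverse to $Z$ and
$$
d(q,P(X))\le3D<|\pi_X(Z)-\pi_X(q)|.
$$
In this case $d(q,P(Z))>3D$. Two vertices $X,Y$ that hide $Z$ from the same point commute. Otherwise we would have $\pi_X(Z)\ne\pi_X(Y)$ and $\pi_Y(Z)\ne\pi_Y(X)$, contrary to Lemma \ref{lem:proj}(4).

Both $U$ and $V$ hide $Z$ from $q=\Phi(\delta)$, so they are adjacent. This holds for every choice of first syllables. Two first syllables of $\alpha$ would therefore give a triangle with $V$, and so $s^i$ is the only one. Likewise, $t^j$ is the only first syllable of $\beta$.

Let $u'$ be the label of the syllable that follows $s^i$ in $\delta\alpha$, or let $u'=x$ if there is none. In either case $u'$ lies in the chamber $\delta s^i\Gamma$ and is behind $u$, so $U'=\phi(u')$ is transverse to $U$. By the definition of $\Phi$, the point $U^{Ni}q$ is within $2D$ of $\Phi(\delta s^i)$, and hence within $3D$ of $P(U')$. By Lemma \ref{lem:proj}(2), $V$ hides $Z$ from $U^{Ni}q$. Thus $U'\ne Z$, so $u'\neq x$ and $x$ is behind $u'$. Lemma \ref{lem:behind} and (\ref{eq:local}) give
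$$
|\tau_{u'}(Z)|\ge7D,\qquad|\tau_{u'}(U^{Ni}q)|\le3D.
$$
So $U'$ also hides $Z$ from $U^{Ni}q$, and it commutes with $V$. Since $U'$ is transverse to $U$ and $V$ is not, $U'$ is adjacent to $V$.

By symmetry, there is a vertex $V'$, transverse to $V$ and adjacent to $U$, that hides $Z$ from $V^{Nj}q$. By Lemma \ref{lem:proj}(2), both $U'$ and $V'$ hide $Z$ from $U^{Ni}V^{Nj}q$, so they commute. They are distinct, since only $V'$ is adjacent to $U$. Hence $U,V,U',V'$ is a $4$-cycle in $\Lambda^e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:build}]
Stability and the upper bound follow from the first formula in (\ref{eq:p}). Let $s_1^{j_1}\cdots s_k^{j_k}$ be a reduced word for $\gamma^{-1}\gamma'$. Read from $\gamma$, its syllables have distinct labels $x_1,\dots,x_k$. By (\ref{eq:p}), there is a path from $\Phi(\gamma)$ to $\Phi(\gamma')$ that consists of $k$ segments of standard lines, of lengths $N|j_l|$ and with labels $\phi(x_l)$, and at most $2Dk$ other edges. The labels $\phi(x_l)$ are distinct by Lemma \ref{lem:inj}. Lemma \ref{lem:proj}(1) gives
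$$
d(\Phi(\gamma),\Phi(\gamma'))\ge N\sum_l|j_l|-2Dk\ge7D\,d(\gamma,\gamma').
$$
This is the lower bound.
\end{proof}

Theorem \ref{thm:char} follows from Propositions \ref{prop:necessary}, \ref{prop:pattern} and \ref{prop:build}. With Lemma \ref{lem:stable}, it gives the first of the following corollaries.

\begin{cor}\label{cor:all}
Let $\Gamma$ be a triangle-free graph in which every vertex lies on a cycle, and let $\Lambda$ have no cycles of length $3$ or $4$. Then $\GG(\Gamma)$ embeds quasi-isometrically in $\GG(\Lambda)$ if and only if there is a graph embedding $\Gamma^e\to\Lambda^e$ of bounded defect.
\end{cor}

\begin{cor}\label{cor:effective}
Let $\Lambda$ have no cycles of length $3$ or $4$. If there is a stable quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$, then there is one that is bi-Lipschitz, with constants computable from $|V(\Gamma)|$ and $|V(\Lambda)|$. Moreover, there is an algorithm that, given $\Gamma$ and such a graph $\Lambda$, halts exactly when no stable quasi-isometric embedding exists.
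\end{cor}

\begin{proof}
A stable quasi-isometric embedding exists if and only if a $D$-pattern does, and $D$ depends only on $n$ and $m$. Proposition \ref{prop:build} supplies the constants. By compactness, there is no $D$-pattern if and only if (P1)--(P3) cannot be satisfied on some ball of $W$, and each ball can be checked in finite time.
\end{proof}

\section{A graph embedding with no quasi-isometric counterpart}\label{sec:counter}

We now answer Question \ref{q:main}. The graph $\Gamma$ will have two non-adjacent vertices $x,y$ that become adjacent under every embedding into $\Pi^e$, which rules out bounded defect. On the other hand, the image of $y$ can be moved by a partial conjugation that fixes the image of the star of $x$, and vice versa. This freedom suffices for a graph embedding of $\Gamma^e$.

Let $H$ be the Heawood graph, that is, the incidence graph of the projective plane of order two. Choose a point $z$ and a line $w$ not containing it; they are at distance $3$ in $H$. Let $\Pi$ be obtained from $H$ by adding two vertices $x,y$ and the path $z,x,y,w$. The graph $\Pi$ has $16$ vertices and is bipartite of girth $6$. Hence $\Pi^e$ is bipartite and has no $4$-cycles.

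Take three copies $\Pi_1,\Pi_2,\Pi_3$ of $\Pi$. Glue $\Pi_1$ to $\Pi_2$ along $\st(z)$, and $\Pi_3$ to $\Pi_2$ along $\st(w)$, by the identity maps. Call the result $\widehat\Gamma$. We keep the names $z,x,y,w$ for the vertices of $\Pi_2$, so that $z,x\in\Pi_1$ and $y,w\in\Pi_3$. Note that $\Pi_1$ and $\Pi_3$ are disjoint. Comparing the values of $\pi_z$ and $\pi_w$, we see that $\widehat\Gamma$ is the induced subgraph of $\Pi^e$ spanned by the chambers $z\Pi$, $\Pi$ and $w\Pi$.

Finally, let $\Gamma$ be $\widehat\Gamma$ with the edge $(x,y)$ removed. It has $38$ vertices, it is connected and bipartite of girth $6$, and each of its vertices lies on a cycle. If $y_1$ is the copy of $y$ in $\Pi_1$ and $x_3$ is the copy of $x$ in $\Pi_3$, then
$$
\lk_\Gamma(x)=\{z,y_1\},\qquad\lk_\Gamma(y)=\{w,x_3\}.
$$

\subsection{The edge that cannot be avoided}

\begin{lemma}\label{lem:rigid}
The image of a graph embedding $H\to\Pi^e$ is the copy of $H$ in some chamber. The image of a graph embedding $\Pi\to\Pi^e$ is a chamber $g\Pi$, and $\{x,y\}$ is mapped onto $\{g\cdot x,g\cdot y\}$.
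\end{lemma}

\begin{proof}
Identify the graphs with their images, and let $X\in V(\Pi^e)$. Two vertices of $H$ of the same parity have a common neighbour in $H$. Two non-adjacent vertices of opposite parity are joined in $H$ by a path of length $3$. Since $\Pi^e$ is bipartite without $4$-cycles, $\st(X)$ meets $H$ in at most one vertex if $X\notin H$, and in $\st_H(X)$ if $X\in H$. In both cases $H\setminus\st(X)$ is connected; in the second it is a subdivision of $K_4$.

By Lemma \ref{lem:proj}(3) and (5), $H$ lies in a chamber. As $H$ is trivalent, it avoids the two vertices of valence $2$ of that chamber. This proves the first assertion.

For the second, it suffices in the same way to show that $\Pi\setminus\st(X)$ is connected. By symmetry, we need only join $x$ to $H\setminus\st(X)$ when $x\notin\st(X)$ and $z\in\st(X)$. The description of $H\cap\st(X)$ shows that $w\notin\st(X)$. If $y\in\st(X)$, then $X$ is a common neighbour of $z$ and $y$, so $X=x$, which is excluded. Hence the path $x,y,w$ avoids $\st(X)$.
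\end{proof}

\begin{prop}\label{prop:chord}
For every graph embedding $j:\Gamma\to\Pi^e$, the vertices $j(x)$ and $j(y)$ are adjacent.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rigid}, $j(\Pi_1)$ is a chamber $g_1\Pi$, and $j$ maps the copy of $H$ in $\Pi_2$ into a chamber $g_2\Pi$. Both chambers contain $j(z)$ and the images of the three neighbours of $z$ in $H$. Let $a$ be the type of $j(z)$, and let $b\ne b'$ be the types of two of these neighbours. Then
$$
g_1^{-1}g_2\in\GG\big(\st(a)\cap\st(b)\cap\st(b')\big)=\langle a\rangle.
$$
So the vertex $j(x)$, which is a neighbour of $j(z)$ in $g_1\Pi$, also lies in $g_2\Pi$. Its type is $x$ or $y$, and hence $j(x)\in\{g_2\cdot x,g_2\cdot y\}$. Using $\Pi_3$, we find that $j(y)$ lies in the same set. Since $j$ is injective, $j(x)$ and $j(y)$ are the two ends of an edge.
\end{proof}

\subsection{The embedding of extension graphs}

Let $\Theta$ be obtained from $\widehat\Gamma$ by adding a vertex $p$ joined to all vertices of $\Pi_1$ and a vertex $q$ joined to all vertices of $\Pi_3$. There is a homomorphism
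$$
\theta:\GG(\Gamma)\to\GG(\Theta),\qquad x\mapsto xp,\quad y\mapsto yq,\quad v\mapsto v\ \hbox{ for }v\ne x,y.
$$
Homomorphisms of this form appear in \cite{KK}, and are called tame in \cite{CR}.

\begin{lemma}\label{lem:theta}
Let $v\in V(\Gamma)$ and $\gamma\in\GG(\Gamma)$. Then $\theta(\gamma)$ commutes with $v$ if and only if $\gamma$ does.
\end{lemma}

\begin{proof}
If $\gamma$ commutes with $v$, then so does $\theta(\gamma)$, as one checks on the generators in $\st_\Gamma(v)$. For the converse, let $\rho:\GG(\Theta)\to\GG(\widehat\Gamma)$ kill $p$ and $q$. Then $\rho\theta$ is the identity on $\GG(\Gamma\setminus y)=\GG(\widehat\Gamma\setminus y)$, and likewise on $\GG(\Gamma\setminus x)$.

We first show that if $y$ occurs in the reduced word for $\gamma$, then it occurs in that for $\theta(\gamma)$. Write $\gamma=h_0y^{e_1}h_1\cdots y^{e_k}h_k$, where $k\geq 1$, $e_l\ne0$, $h_l\in\GG(\Gamma\setminus y)$, and $h_l\notin\langle w,x_3\rangle$ for $0<l<k$. By Britton's lemma for the stable letter $y$, it is enough to check that
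$$
\theta(h_l)\notin\GG(\lk_\Theta(y))=\langle w,x_3,x,q\rangle\qquad(0<l<k).
$$
Suppose otherwise. Applying $\rho$, we see that $h_l$ lies in the free group with basis $w,x_3,x$. Killing $x$ in $\GG(\Theta)$ turns $\theta(h_l)$ into the same word in the free basis $w,x_3,p$. This word cannot involve $p$, so $h_l\in\langle w,x_3\rangle$, a contradiction.

The same statement holds with $x$ in place of $y$. It follows that $\theta$ is injective.

Now suppose that $\theta(\gamma)\in\GG(\st_\Theta(v))$. If $v\ne x,y$, then $\st_\Theta(v)$ omits at least one of $x$ and $y$, and hence so does $\gamma$. Therefore $\gamma=\rho\theta(\gamma)\in\GG(\st_\Gamma(v))$.

By symmetry, the remaining case is $v=x$, where $\st_\Theta(x)=\{x,z,y_1,y,p\}$. Let $\gamma_0$ be the image of $\gamma$ under the retraction of $\GG(\Gamma)$ onto
$$
\langle x,z,y_1,y\rangle=\GG(\st_\Gamma(x))*\langle y\rangle.
$$
The retraction of $\GG(\Theta)$ onto $\langle x,z,y_1,y,p,q\rangle$ fixes $\theta(\gamma)$ and takes it to $\theta(\gamma_0)$. So $\gamma=\gamma_0$. After killing $y$ and $p$ in $\GG(\Theta)$, the map $\theta$ becomes the natural isomorphism from $\GG(\st_\Gamma(x))*\langle y\rangle$ onto $\GG(\st_\Gamma(x))*\langle q\rangle$. As $q$ does not occur in $\theta(\gamma)$, we conclude that $\gamma\in\GG(\st_\Gamma(x))$.
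\end{proof}

The extra generators $p$ and $q$ are disposed of by inflating $z$ and $w$.

\begin{prop}\label{prop:embed}
There is a graph embedding $\Gamma^e\to\Pi^e$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:theta}, the map $\gamma\cdot v\mapsto\theta(\gamma)\cdot v$ is a graph embedding of $\Gamma^e$ into the subgraph $E$ of $\Theta^e$ spanned by the vertices with type in $\widehat\Gamma$. We embed $E$ in $\widehat\Gamma^e$, and then $\widehat\Gamma^e$ in $\Pi^e$.

Let $\widetilde G$ be the graph product over $\widehat\Gamma$ with vertex groups $\langle z,z'\rangle\cong\BZ^2$ at $z$, $\langle w,w'\rangle\cong\BZ^2$ at $w$, and $\BZ$ elsewhere. Let $\zeta$ be the automorphism of $\widetilde G$ that sends each generator $v\in\Pi_1\setminus\st(z)$ to $z'vz'^{-1}$ and fixes the other generators. Define $\xi$ in the same way, using $\Pi_3\setminus\st(w)$ and $w'$. These two partial conjugations commute.

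In the semidirect product $\widetilde G\rtimes\langle\zeta,\xi\rangle$, replace the generators $z',w'$ by
$$
p=z'^{-1}\zeta,\qquad q=w'^{-1}\xi.
$$
The defining relations become those of $\GG(\Theta)$, together with the following: $\zeta$ commutes with all generators outside $\Pi_1\setminus\st(z)$, and $\xi$ commutes with all generators outside $\Pi_3\setminus\st(w)$. So the semidirect product is a pc group whose graph contains $\Theta$ as an induced subgraph.

Since $\zeta$ and $\xi$ send each generator to a conjugate of itself, every vertex of $E$ is conjugate in $\widetilde G$ to a vertex of $\widehat\Gamma$. Thus $E$ embeds in the commutation graph $\widetilde E$ of all such conjugates.

The vertices of $\widetilde E$ of type $v$ correspond to the cosets of the subgroup generated by the vertex groups of $\st(v)$. Two vertices are adjacent when their types are adjacent and their cosets meet. Choose a bijection $\BZ^2\to\BZ$ that preserves $0$, and apply it to the syllables at $z$ and at $w$ in reduced words, as in \cite{JS}. This gives a bijection $\widetilde G\to\GG(\widehat\Gamma)$ that takes the cosets of each vertex group onto the cosets of the corresponding vertex group. It therefore does the same for the subgroup generated by any set of vertex groups. Hence $\widetilde E\cong\widehat\Gamma^e$.

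Finally, $\widehat\Gamma$ is an induced subgraph of $\Pi^e$. Theorem \ref{thm:KK} gives an injective homomorphism $e:\GG(\widehat\Gamma)\to\GG(\Pi)$ with $e(v)=v^N$. The map $\gamma\cdot v\mapsto e(\gamma)\cdot v$ is well defined and preserves adjacency. It is injective because $(e(\gamma)\cdot v)^N=e(\gamma\cdot v)$.
\end{proof}

\begin{thm}\label{thm:counter}
There are connected bipartite graphs $\Gamma$ and $\Pi$ of girth $6$, with $38$ and $16$ vertices respectively, such that there is a graph embedding $\Gamma^e\to\Pi^e$ but no quasi-isometric embedding $\GG(\Gamma)\to\GG(\Pi)$.
\end{thm}

\begin{proof}
A graph embedding exists by Proposition \ref{prop:embed}. Let $f:\Gamma^e\to\Pi^e$ be any graph embedding. Proposition \ref{prop:chord}, applied to the restriction of $f$ to the chamber $x^i\Gamma$, shows that $f(x^i\cdot y)$ is adjacent to $f(x)$ for every $i\in\BZ$. So $f$ does not have bounded defect. By Lemma \ref{lem:stable} and Proposition \ref{prop:necessary}, there is no quasi-isometric embedding.
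\end{proof}

The absence of short cycles in $\Lambda$ was used to count the marked letters, to colour them, and to prove Lemma \ref{lem:inj}. We leave the following open.

\begin{question}
For an arbitrary graph $\Lambda$, which condition on graph embeddings $\Gamma^e\to\Lambda^e$ characterises the existence of a stable quasi-isometric embedding $\GG(\Gamma)\to\GG(\Lambda)$?
\end{question}

\end{document}
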